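\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bs}{{\bf s}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cN}{{\cal N}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Local semicircle law and complete delocalization\\ without a bootstrap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
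\maketitle

\begin{abstract}
We give a short proof of the theorem of Erd\H os, Schlein and Yau that the
eigenvalue density of an $N\times N$ Wigner matrix follows the semicircle law
down to the scale $N^{-1}(\log N)^8$, outside an event of probability
$e^{-c(\log N)^2}$. The proof rests on three elementary inequalities that hold
for every Hermitian matrix. They have no smallness hypothesis, so no induction
on scales, continuity argument or stochastic flow is needed. The probabilistic
part uses only Khintchine's inequality for linear forms. Complete delocalization
of the eigenvectors follows in a few lines. We require only that the entries be
sub-Gaussian.
\end{abstract}

\medskip

{\it Running title:} Local semicircle law without a bootstrap

\section{Introduction}

By Wigner's theorem, the fraction of eigenvalues of a large Wigner matrix that
fall in a fixed interval is approximated by the semicircle distribution. A
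\emph{local} semicircle law makes the same assertion for intervals whose length
$\eta$ shrinks with the dimension $N$. When the spectrum fills $[-2,2]$, one can
hope for this as long as $N\eta\gg1$.

After reaching $\eta\approx N^{-2/3}$ in \cite{ESY1}, Erd\H os, Schlein and Yau
proved the local law for $\eta\ge N^{-1}(\log N)^8$ in \cite{ESY2}. They deduced
that the components of all bulk eigenvectors are $O(N^{-1/2})$ up to logarithms.
Later work obtained the optimal scale \cite{ESY3} and the optimal error
\cite{EYY,CMS}; see \cite{BK} for an exposition. The purpose of this paper is to
prove the two theorems of \cite{ESY2}, at their full strength, by a simpler
argument. We do not recover the later refinements.

\bigskip

Let $H=(h_{ij})$ be the $N\times N$ Hermitian matrix with
\be\label{wig}
 h_{ij}=N^{-1/2}\big(x_{ij}+\sqrt{-1}\,y_{ij}\big)\quad(i<j),
 \qquad h_{ii}=N^{-1/2}x_{ii}.
\ee
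Here the real variables $x_{ij},y_{ij},x_{ii}$ are independent and centered, and
those off the diagonal have variance $1/2$. We make one further assumption:
there is a constant $K$ such that each of these variables $x$ satisfies
\be\label{sub}
 \E\, e^{tx}\le e^{Kt^2}\qquad\text{for all } t\in\bR .
\ee
The hypotheses of \cite{ESY2} imply \eqref{sub}. Indeed, for a centered variable,
\eqref{sub} is equivalent to $\E\,e^{\delta x^2}<\infty$ for some $\delta>0$
\cite[Proposition 2.5.2]{V}. On the diagonal this is condition C2) of
\cite{ESY2}. Off the diagonal it follows, as noted in that paper, from the
logarithmic Sobolev inequality C4); see \cite[Section 5.1]{Le}. Condition C1)
will not be used.

\bigskip

{\it Notation.} We write $\|X\|_p=(\E|X|^p)^{1/p}$ for a random variable and
$\|R\|_\HS=(\Tr R^*R)^{1/2}$ for a matrix. Constants $C,C_0$ depend only on $K$.
As in \cite{ESY2}, all probability estimates are meant for sufficiently large $N$.

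\bigskip

Let $\mu_1,\dots,\mu_N$ be the eigenvalues of $H$. For $z=E+i\eta$ with $\eta>0$
put
\[
 G=G(z)=(H-z)^{-1},\qquad m=m(z)=\frac1N\Tr G,\qquad
 \varrho_\eta(E)=\frac1\pi\im m(z).
\]
The semicircle density and its Stieltjes transform are
\[
 \varrho_{sc}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+},\qquad
 m_{sc}=m_{sc}(z)=\int\frac{\varrho_{sc}(x)\,\rd x}{x-z}.
\]
We use the classical facts
\be\label{msc}
 m_{sc}^2+zm_{sc}+1=0,\qquad \im m_{sc}>0,\qquad |m_{sc}|<1 .
\ee
Finally, let
\[
 \eta_0=\frac{(\log N)^8}{N},\qquad
 S_N=\{E+i\eta\;:\;|E|\le2,\ \eta_0\le\eta\le1\}.
\]

\begin{theorem}\label{thm:sc}
Assume \eqref{wig} and \eqref{sub}. For every $\e>0$ there is $c=c(\e,K)>0$ such
that
\be\label{mcont}
 \P\Big\{\sup_{z\in S_N}|m(z)-m_{sc}(z)|\ge\e\Big\}\le e^{-c(\log N)^2}.
\ee
In particular, $\varrho_\eta(E)-\pi^{-1}\im m_{sc}(E+i\eta)\to0$ in probability,
uniformly on $S_N$.

Moreover, let $\kappa>0$, let $\eta^*=\eta^*(N)$ satisfy
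$\eta_0\ll\eta^*\ll1$, and let $\cN_{\eta^*}(E)$ be the number of $\alpha$ with
$|\mu_\alpha-E|\le\eta^*$. Then
\be\label{ncont}
 \P\Big\{\sup_{|E|\le2-\kappa}
 \Big|\frac{\cN_{\eta^*}(E)}{2N\eta^*}-\varrho_{sc}(E)\Big|\ge\e\Big\}
 \le e^{-c(\log N)^2}.
\ee
\end{theorem}

\begin{theorem}\label{thm:deloc}
Assume \eqref{wig} and \eqref{sub}. There is $c=c(K)>0$ such that, with
probability at least $1-e^{-c(\log N)^2}$, every unit eigenvector $\bv$ of $H$
with eigenvalue in $[-2,2]$ satisfies
\[
 \max_k|v(k)|<\frac{2(\log N)^4}{N^{1/2}} .
\]
\end{theorem}

These statements contain Theorems 1.1 and 1.2 of \cite{ESY2}. There all energies
are restricted to $[-2+\kappa,2-\kappa]$, and the eigenvector bound has the power
$9/2$ in place of $4$.

\bigskip

Let us explain the idea and compare it with earlier proofs. By the Schur
complement formula, the error terms
\be\label{Y}
 Y_k=\frac1{G_{kk}}+z+m
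\ee
are small, and $m=N^{-1}\sum_k(-z-m+Y_k)^{-1}$. To expand this expression in
$Y_k$ one needs a \emph{lower} bound on $|z+m|$. That bound is usually taken from
the local law itself on a slightly larger scale. This leads to the dyadic
induction of \cite{ESY2}, the bootstrap arguments of \cite[Section 5]{BK} and
\cite{M}, and the connectedness argument in Anderson's deterministic version of
the local law \cite{A}. Von Soosten and Warzel \cite{SW} avoid the bootstrap by
embedding $H$ in a matrix martingale and following random characteristics. Their
proof uses stochastic calculus and a regularity condition on the density of the
entries. For the Gaussian ensembles there are also proofs by loop equations
\cite{BMP} and by a flow with a stopping time \cite[Appendix C]{HK}.

The closest earlier work is that of Cacciapuoti, Maltsev and Schlein \cite{CMS};
see also \cite{GNTT}. Instead of expanding, they use the exact identity
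\be\label{id}
 m^2+zm+1=\frac1N\sum_kY_kG_{kk},
\ee
and they select the correct root by the condition $\im m>0$. We take both steps
from them. They then need bounds on the individual entries $G_{kk}$, which again
require an induction on scales.

Our observation is that it suffices to bound the \emph{average} of $|G_{kk}|$,
and that for this an \emph{upper} bound on $|m|$ is enough, at the cost of a factor
$\log N$. The upper bound is immediate from \eqref{Y}. Altogether, every
Hermitian matrix satisfies
\be\label{master}
 |m(z)-m_{sc}(z)|^2\le4\,Y(z)
 \Big(1+\int_\eta^1\big(4+Y(E+iy)\big)\frac{\rd y}{y}\Big),
 \qquad Y=\max_k|Y_k|,
\ee
for $|E|\le2$ and $0<\eta\le1$. No lower bound on $|z+m|$ or $\im m$ has to be
carried from one scale to the next. We also need no initial estimate on the
global scale, no off-diagonal entries of $G$, no bound on the norm of $H$, and no
separate large deviation estimate for the number of eigenvalues in an interval.

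We have not found \eqref{master} in the literature, but its ingredients have
precedents. An upper bound on the density was obtained without a bootstrap in
\cite[Theorem 2.1]{ESY1}. A resulting polylogarithmic bound on
$N^{-1}\sum_\alpha|\mu_\alpha-z|^{-1}$ appears in \cite[Section 3]{ESY2}, where it
serves to estimate an exponential moment. The decomposition of $Y_k$ and the net
argument below are standard \cite{ESY2,BK}.

\section{Proof of Theorem \ref{thm:sc}}

Let $\bv_1,\dots,\bv_N$ be an orthonormal eigenbasis of $H$. From
$G_{kk}=\sum_\alpha|v_\alpha(k)|^2/(\mu_\alpha-z)$ we get $0<|G_{kk}|\le1/\eta$ and
\be\label{ward}
 |G_{kk}'(z)|\le\sum_\alpha\frac{|v_\alpha(k)|^2}{|\mu_\alpha-z|^2}
 =\frac{\im G_{kk}(z)}{\eta}.
\ee
With $Y_k$ as in \eqref{Y}, set
\[
 Y=\max_k|Y_k|,\qquad \Gamma=\frac1N\sum_k|G_{kk}| .
\]
The following three inequalities combine to give \eqref{master}.

\begin{lemma}\label{lm:det}
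Let $H$ be any Hermitian matrix, $|E|\le2$ and $0<\eta\le1$. Then
\begin{align}
 |m(z)|&\le4+Y(z),\label{a}\\
 \Gamma(z)&\le1+\int_\eta^1\im m(E+iy)\,\frac{\rd y}{y},\label{b}\\
 |m(z)-m_{sc}(z)|^2&\le4\,Y(z)\,\Gamma(z).\label{c}
\end{align}
\end{lemma}

{\bf Proof.} For \eqref{a} we may assume $|m|>1$. Then $|G_{kk}|>1$ for some $k$,
so $|m|\le|Y_k|+1+|z|\le Y+4$ by \eqref{Y}.

For \eqref{b}, integrate \eqref{ward} along the segment from $E+i$ to $z$:
\[
 |G_{kk}(z)|\le1+\int_\eta^1\im G_{kk}(E+iy)\,\frac{\rd y}{y}.
\]
Now average over $k$.

For \eqref{c}, multiply \eqref{Y} by $G_{kk}$ and average. This proves
\eqref{id}. By \eqref{msc}, the left side of \eqref{id} equals $(m-m_{sc})w$ with
$w=m+m_{sc}+z$. Thus
\[
 |m-m_{sc}|\,|w|\le Y\Gamma .
\]
The two factors differ by $D=2m_{sc}+z$. Since $D^2=z^2-4$ has negative real
part, $|D|\le\sqrt2\,\im D\le2\sqrt2\,\im w$. Hence
$|m-m_{sc}|=|w-D|\le4|w|$, and \eqref{c} follows. \qed

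It remains to show that $Y$ is small. For this we need one estimate on quadratic
forms, which is proved in Section \ref{sec:quad}.

\begin{lemma}\label{lm:x}
Let $\bb\in\bC^n$ have independent centered components with $\E|b_j|^2=1$, whose
real and imaginary parts satisfy \eqref{sub}. For every deterministic complex
$n\times n$ matrix $R$ and every $p\ge2$,
\[
 \|\bb^*R\bb-\Tr R\|_p\le Cp^{3/2}\|R\|_\HS .
\]
\end{lemma}

Let $0<\gamma\le1$ be a constant to be chosen later, and put
$p=\gamma(\log N)^2$. For large $N$ we have $p\ge\log N\ge2$. Fix $z\in S_N$ and
note that
\be\label{psi}
 \psi:=\frac{p^{3/2}}{\sqrt{N\eta}}\le\frac{\gamma^{3/2}}{\log N}.
\ee

Fix $k$. Let $B$ be $H$ with its $k$-th row and column deleted, let $\ba$ be the
$k$-th column of $H$ without $h_{kk}$, and let $R=(B-z)^{-1}$. The Schur complement
formula $1/G_{kk}=h_{kk}-z-\ba^*R\ba$ gives
\be\label{dec}
 Y_k=h_{kk}-\Big(\ba^*R\ba-\frac1N\Tr R\Big)+\frac1N\big(\Tr G-\Tr R\big).
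\ee
Take the logarithmic derivative of Cramer's rule $G_{kk}=\det(B-z)/\det(H-z)$.
By \eqref{ward},
\[
 |\Tr G-\Tr R|=\frac{|G_{kk}'|}{|G_{kk}|}\le\frac1\eta .
\]
So the last term in \eqref{dec} is at most $1/(N\eta)\le\psi$ in modulus. It also
follows that
\[
 \|R\|_\HS^2=\frac{\im\Tr R}{\eta}
 \le\frac N\eta\Big(|m|+\frac1{N\eta}\Big)\le\frac N\eta\,(1+|m|)^2 .
\]
Since $\ba$ is independent of $B$, we can apply Lemma \ref{lm:x} to
$\bb=\sqrt N\ba$ conditionally on $B$. The middle term in \eqref{dec} therefore
has $L^p$ norm at most $C\psi(1+\|m\|_p)$. Finally,
$\|h_{kk}\|_p\le C\sqrt{p/N}\le C\psi$ by \eqref{sub} (see \eqref{kh} below).
Using $Y^p\le\sum_k|Y_k|^p$ and $N^{1/p}\le e$, we conclude that
\be\label{Yp}
 \|Y\|_p\le C_0\,\psi\,(1+\|m\|_p).
\ee

For large $N$ we have $C_0\psi\le1/2$ throughout $S_N$. Then \eqref{a} and
\eqref{Yp} give $\|m\|_p\le4+\frac12(1+\|m\|_p)$. This norm is finite because
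$|m|\le1/\eta$, so
\[
 \|m(z)\|_p\le9\qquad\text{for every }z\in S_N .
\]
Insert this bound into \eqref{Yp} and, by Minkowski's inequality, into \eqref{b}.
With \eqref{psi} we obtain
\be\label{two}
 \|Y(z)\|_p\le\frac{10\,C_0\gamma^{3/2}}{\log N},\qquad
 \|\Gamma(z)\|_p\le1+9\log\frac1\eta\le10\log N .
\ee
By Markov's inequality, outside an event of probability $2e^{-p}$, both $Y(z)$ and
$\Gamma(z)$ are at most $e$ times their bounds in \eqref{two}. The logarithms then
cancel in \eqref{c}, leaving $|m-m_{sc}|^2\le400e^2C_0\gamma^{3/2}$. Choose
$\gamma=\gamma(\e,K)$ so that this is at most $\e^2/4$. We have shown that, for
large $N$ and each $z\in S_N$,
\be\label{good}
 |m(z)-m_{sc}(z)|\le\frac\e2\quad\text{and}\quad Y(z)\le\frac14
\ee
with probability at least $1-2e^{-p}$.

Take a set $Z\subset S_N$ of at most $CN^6$ points such that every point of $S_N$
is within $N^{-3}$ of $Z$. Let $\Omega_\e$ be the event that \eqref{good} holds
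for all $z\in Z$. Then
\be\label{omega}
 \P(\Omega_\e^c)\le CN^6e^{-\gamma(\log N)^2}\le e^{-\gamma(\log N)^2/2}.
\ee
On the rectangle $S_N$, the derivatives of $m$, $m_{sc}$ and $G_{kk}$ are bounded
by $\eta^{-2}\le N^2$. Hence on $\Omega_\e$ we have
$\sup_{S_N}|m-m_{sc}|\le\e/2+2/N<\e$. This proves \eqref{mcont}.

\medskip

We turn to \eqref{ncont}, where we may assume $\e\le1$. Let $F(a)$ be the fraction
of eigenvalues in $(-\infty,a]$, or the fraction in $(-\infty,a)$. In both cases
the elementary inequality
\be\label{pl}
 \Big|F(a)-\int_{-\infty}^a\varrho_\eta(x)\,\rd x\Big|\le2\eta\,|m(a+i\eta)|
\ee
holds; see the Appendix. For large $N$ and $|E|\le2-\kappa$, the interval
$I=[E-\eta^*,E+\eta^*]$ lies in $[-2,2]$. On $\Omega_\e$ we have $|m|\le2$
throughout $S_N$. Applying \eqref{pl} with $\eta=\eta_0$ at both endpoints of $I$
gives
\[
 \Big|\frac{\cN_{\eta^*}(E)}{2N\eta^*}-\varrho_{sc}(E)\Big|
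 \le\frac{4\eta_0}{\eta^*}+\frac\e\pi
 +\sup_{x\in I}\Big|\frac1\pi\im m_{sc}(x+i\eta_0)-\varrho_{sc}(E)\Big| .
\]
The first term tends to zero by assumption. The last term tends to zero uniformly
in $E$, because $\eta_0,\eta^*\to0$ and $\pi^{-1}\im m_{sc}$ is the Poisson integral
of the bounded, uniformly continuous function $\varrho_{sc}$. So the right side is
less than $\e$ for large $N$, and \eqref{ncont} follows from \eqref{omega}. \qed

\section{Proof of Lemma \ref{lm:x}}\label{sec:quad}

The lemma is a weak form of the Hanson--Wright inequality \cite{HW,RV,Z}, which
would give $p$ in place of $p^{3/2}$. Since the weaker power suffices in
\eqref{psi}, we can use the classical symmetrization argument alone, without
decoupling or comparison with Gaussian variables.

We first recall Khintchine's inequality for sub-Gaussian variables. If the $\xi_j$
are independent and their real and imaginary parts satisfy \eqref{sub}, then
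\be\label{kh}
 \Big\|\sum_jc_j\xi_j\Big\|_p\le C\sqrt p\,\Big(\sum_j|c_j|^2\Big)^{1/2}
 \qquad(c_j\in\bC,\ p\ge2).
\ee
To see this, we may take $c_j$ and $\xi_j$ real, with $\sum_jc_j^2=1$. The sum $X$
then satisfies \eqref{sub} by independence. The inequality $u\le e^u$ at
$u=|X|/\sqrt p$ gives
$\E|X|^p\le p^{p/2}\,\E\,e^{\sqrt p|X|}\le2p^{p/2}e^{Kp}$, as required.

Let $\bb'$ be an independent copy of $\bb$, and put $\bd=\bb-\bb'$ and
$\bs=\bb+\bb'$. Since $\E\,\bb^*R\bb=\Tr R$, Jensen's inequality gives
\[
 \|\bb^*R\bb-\Tr R\|_p\le\|\bb^*R\bb-(\bb')^*R\bb'\|_p
 =\tfrac12\|\bd^*R\bs+\bs^*R\bd\|_p .
\]
As $|\bs^*R\bd|=|\bd^*R^*\bs|$ and $\|R^*\|_\HS=\|R\|_\HS$, it is enough to
estimate $\bd^*R\bs$.

Exchanging $b_j$ with $b_j'$ changes the sign of $d_j$ and leaves $\bs$ unchanged.
Therefore $\bd^*R\bs$ has the same law as $\sum_j\sigma_j\overline{d_j}(R\bs)_j$,
where the $\sigma_j$ are independent uniform signs, independent of $\bb,\bb'$.
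Apply \eqref{kh} to the signs, conditionally on $\bb,\bb'$. Then use the triangle
inequality in $L^{p/2}$ and the Schwarz inequality:
\[
 \|\bd^*R\bs\|_p^2\le Cp\,\Big\|\sum_j|d_j|^2|(R\bs)_j|^2\Big\|_{p/2}
 \le Cp\sum_j\|d_j\|_{2p}^2\,\|(R\bs)_j\|_{2p}^2 .
\]
By \eqref{kh} again, $\|d_j\|_{2p}^2\le Cp$ and
$\|(R\bs)_j\|_{2p}^2\le Cp\sum_l|R_{jl}|^2$. The right side is thus at most
$Cp^3\|R\|_\HS^2$. \qed

\section{Delocalization of eigenvectors}

We prove Theorem \ref{thm:deloc} on the event $\Omega_{1/2}$, which has the
required probability by \eqref{omega}. By \eqref{msc},
$|z+m_{sc}|=1/|m_{sc}|>1$. So for $z\in Z$ and every $k$, \eqref{Y} and
\eqref{good} give
\[
 \frac1{|G_{kk}|}\ge|z+m_{sc}|-|m-m_{sc}|-Y\ge\frac12 .
\]
Hence $|G_{kk}|\le2+1/N\le3$ on all of $S_N$.

Let $\bv$ be a unit eigenvector with eigenvalue $\mu\in[-2,2]$. Include it in the
eigenbasis, and keep only its term of the sum in \eqref{ward} at
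$z=\mu+i\eta_0$. This yields
\[
 |v(k)|^2\le\eta_0\,\im G_{kk}(\mu+i\eta_0)\le\frac{3(\log N)^8}{N}
\]
for every $k$. \qed

\section*{Appendix: Proof of \eqref{pl}}

Inequality \eqref{pl} is a form of Pleijel's inversion formula \cite{Pl}, which was
applied to Wigner matrices in \cite{ES}. We include a direct proof.

For an eigenvalue $\mu$, let $\phi=\arg(\mu-a+i\eta)\in(0,\pi)$ and
$\theta=\min(\phi,\pi-\phi)$. Then
\[
 \int_{-\infty}^a\frac{\eta\,\rd x}{(\mu-x)^2+\eta^2}=\phi,\qquad
 \frac{\eta}{\mu-a-i\eta}=\sin\phi\cos\phi+i\sin^2\phi .
\]
Let $\chi$ be the indicator of $\mu\le a$, or of $\mu<a$. Thus $\chi=0$ if
$\phi<\pi/2$ and $\chi=1$ if $\phi>\pi/2$. In all cases, including $\phi=\pi/2$,
\[
 |\pi\chi-\phi+\sin\phi\cos\phi|=\theta-\sin\theta\cos\theta
 =2\int_0^\theta\sin^2t\,\rd t\le\pi\sin^2\phi .
\]
Averaging over the eigenvalues and dividing by $\pi$, we get
\[
 \Big|F(a)-\int_{-\infty}^a\varrho_\eta(x)\,\rd x
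 +\frac\eta\pi\re m(a+i\eta)\Big|\le\eta\,\im m(a+i\eta),
\]
which implies \eqref{pl}. \qed

\end{document}
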